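\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hcentering,vcentering,total={5.9in,8.4in}]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\tb}{tb}

\begin{document}

\title[Tight contact structures on Whitehead link surgeries]{A short proof of the classification of tight contact structures on Whitehead link surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min and Nonino classified the tight contact structures on a family of surgeries on the Whitehead link that includes the Weeks manifold. We give a simpler proof of their theorem. The upper bound comes from a product disk in the complement of a minimal convex fiber. For positive surgeries, the lower bound comes from a direct comparison of $\Spinc$ structures.
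\end{abstract}

\maketitle

\section{Introduction}

Overtwisted contact structures on a closed $3$-manifold are classified by homotopy data \cite{El89}, but tight ones have been counted on comparatively few manifolds. After the work of Giroux \cite{Gi00} and Honda \cite{Ho} on lens spaces and solid tori, most of the progress concerned Seifert fibered spaces and torus bundles. Among hyperbolic manifolds, Honda, Kazez and Mati\'c \cite{HKM03} treated the extremal structures on surface bundles, and Conway and Min \cite{CM} treated most surgeries on the figure-eight knot. Min and Nonino \cite{MN} then obtained the first classification on an infinite family of hyperbolic L-spaces. The purpose of this paper is to simplify their proof.

Let $K_1\cup K_2$ be the Whitehead link, with the chirality for which $(+1)$-surgery on one component turns the other into the right-handed trefoil. Write $M(n,r)$ for the surgery with coefficient $n$ on $K_1$ and $r$ on $K_2$, and put
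\[
\mathcal R_+=\big([2,4)\cup[5,\infty)\big)\cap\Q .
\]
Let $\Phi$ be the function of period $1$ on $\Q$ given for $0<r\le 1$ by
\[
\Phi(r)=|a_0(a_1+1)\cdots(a_t+1)|,\qquad
-\frac1r=a_0-\cfrac{1}{a_1-\cfrac{1}{\ddots-\cfrac1{a_t}}},
\]
where $a_0\le-1$ and $a_1,\dots,a_t\le-2$ are integers. For $r\ne1$ put $\Psi(r)=\Phi(\frac1{1-r})$.

\begin{theorem}[Min--Nonino \cite{MN}]\label{thm:main}
Let $n\ge5$ be an integer. Up to isotopy, the number of tight contact structures on $M(n,r)$ is
\[
\begin{cases}
\Psi(r)+2\Phi(r)&\text{if } r\in\mathcal R_+,\\
\Psi(r)&\text{if } r\in\Q \text{ and } r<0.
\end{cases}
\]
Their Heegaard Floer contact invariants are pairwise distinct.
\end{theorem}

For example, the Weeks manifold $M(5,\frac52)$ has seven tight contact structures.

We keep the framework of \cite{MN}, which goes back to Etnyre and Honda \cite{EH} and to \cite{CM}: one removes a solid torus, cuts the remaining punctured torus bundle along a convex fiber, and looks for bypasses. The proof in \cite{MN} quotes the normal forms of \cite{EH} for dividing sets under a pseudo-Anosov monodromy. It then goes through the resulting configurations with several different disks and annuli, separately for positive and negative slopes. Its last step uses Giroux torsion layers, Colin's gluing theorem \cite{Col} and a classification result of Cofer \cite{Cof}. We use none of these results. The changes are as follows.
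\begin{itemize}
\item We choose the fiber to minimize its intersection numbers with two fixed curves. This replaces the normal forms (Lemma~\ref{lem:minimal}).
\item A single product disk then handles all slopes at once. Its boundary consists of a straight arc and two spirals, and one local rule (Lemma~\ref{lem:cap}) shows that almost any bypass along it would improve the fiber.
\item Once the boundary slope reaches $0$, the same disk leaves at most four contact structures. All four arise from one Legendrian knot in a lens space, so no gluing theorem is needed.
\item For $r>0$ we read off the $\Spinc$ structures from the two surgery tori. This avoids Stein cobordisms and the tracking of homology classes through surgery moves.
\end{itemize}

Several ideas are borrowed. The Legendrian link of Section~\ref{sec:lower} is the one used in \cite{MN}. The product disk, and the remark that nested dividing arcs force its two spirals to have nearly equal length, appear in \cite{MN} for one type of dividing set. The removal of closed dividing curves in Section~\ref{sec:zero} is in the spirit of \cite{CM, EV, MN}, and its last step reproves the part of \cite{Cof} that we need. Iida \cite{Ii} deduced from Theorem~\ref{thm:main} that $\Spinc$ structures distinguish the tight structures when $r>0$; here we check this directly. We do not revisit the results of \cite{MN} on fillability and virtual overtwistedness.

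\section{Contact topology preliminaries}

We assume familiarity with convex surface theory \cite{Gi91,Ho}, and use Giroux flexibility and Legendrian realization without comment. Contact structures are positive and cooriented.

\subsection{Convex surfaces}
We write $\Gamma_S$ for the dividing set of a convex surface $S$. When an edge is rounded, the dividing curves turn right at the edge, as seen from outside the corner. A tight structure on a handlebody is determined by the dividing sets on its boundary and on a complete system of compressing disks \cite{El92}. In particular, a solid torus with two longitudinal dividing curves has a unique tight structure.

Let $F$ be a convex surface with Legendrian boundary on $S$. An \emph{outermost} arc of $\Gamma_F$ cuts off a half-disk containing no other dividing curves. This half-disk contains one point of $\bd F\cap\Gamma_S$. Unless $F$ is a disk with connected dividing set, it yields a bypass for $S$ \emph{centered} at that point, attached along $\bd F$ \cite{Ho}. If $F$ is an annulus and one boundary component meets the dividing sets more often than the other, there is a bypass along that component. For disks we use the following elementary fact about noncrossing chords.

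\begin{lemma}\label{lem:disk}
A convex disk with at least two dividing arcs, and no closed dividing curves, has at least two outermost arcs. No two of them are centered at adjacent points. If there are exactly two, then all the dividing arcs are parallel and the two centers are antipodal in the cyclic order. \qed
\end{lemma}

Figure~\ref{fig:bypass} shows the effect of a bypass. If the attaching arc meets three different dividing curves, they merge into one. If it lies on a closed curve in minimal position with $\Gamma_S$, the geometric intersection number of that curve with the dividing set drops. An attaching arc may be slid through attaching arcs without losing the bypass \cite{Ho,HKM03}.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=.8]
\foreach \x in {0,1,2} \draw[thick] (\x,-1)--(\x,1);
\draw[dashed] (0,0)--(2,0);
\node at (3.5,0) {$\longrightarrow$};
\draw[thick] (5,1) .. controls (5,.2) and (6,.2) .. (6,1);
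\draw[thick] (6,-1) .. controls (6,-.2) and (7,-.2) .. (7,-1);
\draw[thick] (5,-1) .. controls (5,.2) and (7,-.2) .. (7,1);
\end{tikzpicture}
\caption{A bypass attachment, seen from the side on which the bypass lies.}
\label{fig:bypass}
\end{figure}

The center divides an attaching arc $\gamma$ into two \emph{halves}, and we direct each half toward the center. Seen from the side of the bypass, the attachment joins the two dividing strands that leave a half on its left. We call this the \emph{closing side} of the half.

Let $c$ be a simple closed curve in $S$ disjoint from $\gamma$, possibly a boundary component. We say that a half $\sigma$ \emph{faces} $c$ if there is a rectangle on its closing side, bounded by $\sigma$, two subarcs of $\Gamma_S$ and a subarc of $c$, that meets $\gamma$ only in $\sigma$ and has no dividing curves in its interior.

\begin{lemma}\label{lem:cap}
Suppose that a half of the attaching arc faces $c$. If $c\subset\bd S$, the bypass creates a boundary-parallel dividing arc. If $c$ is an interior curve in minimal position with $\Gamma_S$, the bypass lowers their geometric intersection number.
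\end{lemma}

\begin{proof}
The two dividing sides of the rectangle get joined, and they then form a bigon with $c$.
\end{proof}

\begin{lemma}[Bypass rotation \cite{HKM05}]\label{lem:rotation}
Let $\gamma$ and $\gamma'$ be disjoint attaching arcs with halves $\sigma$ and $\sigma'$. Suppose that $\sigma'$ is a parallel copy of $\sigma$ on the closing side of $\sigma$, and that the rectangle between them meets $\gamma\cup\gamma'$ only in $\sigma\cup\sigma'$. If there is a bypass along $\gamma$, then there is one along $\gamma'$ on the same side of $S$.
\end{lemma}

Indeed, $\gamma'$ becomes the attaching arc of a trivial bypass once the first bypass is attached. Trivial bypasses always exist, and disjoint attachments commute.

\subsection{Thickened tori and solid tori}\label{sec:tori}
The curve $p\mu+q\lambda$ has slope $p/q$, where $\mu$ and $\lambda$ are the meridian and longitude of the relevant link component. Our convex tori have two dividing curves, whose slope we call the slope of the torus. Let $N_r(s)$ be a solid torus with meridional slope $r$ and convex boundary of slope $s$. Moving outward from its core, slopes increase from $r$ in the cyclic order of $\Q\cup\{\infty\}$. The following facts are from \cite{Ho}; see also \cite{Gi00}.

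\begin{enumerate}
\item[(T1)] Attach a bypass from outside, along a ruling curve of slope $0$, to a torus of slope $s\ne0$. The result is a basic slice. Its outer slope is the last Farey neighbor of $s$ in the cyclic interval $(s,0]$. Its sign is that of the half-disk providing the bypass.
\item[(T2)] Every slope between those of two parallel convex tori occurs on a convex torus between them. A solid torus containing a boundary-parallel convex torus of meridional slope is overtwisted.
\item[(T3)] If a basic slice is cut into several thinner ones, they all have its sign. Changing the sign of just one of them gives an overtwisted structure.
\item[(T4)] Relative to the boundary, $N_r(\infty)$ has $\Phi(r)$ tight structures. By the coordinate change $s\mapsto\frac1{1-s}$, it follows that $N_r(1)$ has $\Psi(r)$.
\item[(T5)] The tight structures on $N_r(s)$ are distinguished by the relative Euler number $e$ of a meridian disk. If the meridian meets the dividing set in $2b$ points, then $|e|\le b-1$, and both values $\pm(b-1)$ occur.
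\end{enumerate}

\subsection{Contact surgery and contact invariants}\label{sec:surgery}
A contact surgery with negative coefficient is a Legendrian surgery on a link of stabilized push-offs. The tight structures on the new solid torus correspond to the choices of rotation numbers for this link. A contact surgery with coefficient at least $1$ is a contact $(+1)$-surgery followed by Legendrian surgeries \cite{DG}.

The invariant $c(\xi)\in\widehat{HF}(-M;\Z/2)$ lies in the summand of the $\Spinc$ structure of $\xi$. It vanishes if $\xi$ is overtwisted and is nonzero if $\xi$ is Stein fillable \cite{OS}. Legendrian surgery preserves its nonvanishing, and it is nonzero for contact $(+1)$-surgery on the right-handed trefoil with $\tb=1$ \cite{LS}. Finally, Stein structures with different first Chern classes on one $4$-manifold induce different contact invariants on its boundary \cite[Theorem~2]{Pl}.

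\section{The lower bounds}\label{sec:lower}

\subsection{Two families of contact structures}
A left-handed Rolfsen twist along one component turns the Whitehead link into a link $U\cup R$ of linking number zero, where $U$ is an unknot and $R$ is a right-handed trefoil. The twist changes slopes on $U$ by $s\mapsto s/(1-s)$ and does not change slopes on $R$. This link has a Legendrian realization with $\tb(U)=-1$, $\tb(R)=1$ and both rotation numbers zero. To see it, take the usual front of $R$, with three crossings between the middle two of four strands. Let $U$ be a standard unknot around the upper two strands, placed between two consecutive crossings.

Let $X$ be the exterior of the Whitehead link. The complement of standard neighborhoods of $U$ and $R$ is a contact structure on $X$, with slope $\infty$ at $U$ and slope $1$ at $R$. Since the Whitehead link is symmetric, we obtain two structures: $X_\Psi$, with slopes $(\infty,1)$ at $(K_1,K_2)$, and $X_\Phi$, with slopes $(1,\infty)$. Filling them with tight solid tori gives two families of contact structures on $M(n,r)$:
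\[
X_\Psi\cup N_n(\infty)\cup N_r(1)\qquad\text{and}\qquad X_\Phi\cup N_n(1)\cup N_r(\infty).
\]
Since $\Phi(n)=1$ and $\Psi(n)=2$, they have $\Psi(r)$ and $2\Phi(r)$ members by (T4). The contact surgery coefficients on $(U,R)$ are $(-\frac1{n-1},r-1)$ in the first family and $(-\frac1{r-1},n-1)$ in the second.

We will also need the partial filling
\[
C_\Psi=X_\Psi\cup N_n(\infty).
\]
It is the exterior of a Legendrian representative $L$ of $K_2$ with $\tb(L)=1$, in a Stein fillable structure on the lens space $M(n,\infty)$.

\subsection{Distinguishing the contact structures}

\begin{proposition}\label{prop:lower}
If $r<0$, the members of the first family have distinct nonzero contact invariants. If $r\ge2$, the same holds for the members of both families together.
\end{proposition}

\begin{proof}
If $r<0$, both contact coefficients in the first family are negative. Its members therefore bound Stein structures on one handlebody, with different rotation numbers and hence different Chern classes. The claim follows from Section~\ref{sec:surgery}.

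Let $r=p/q\ge2$ with $q>0$. Each member of either family comes from contact $(+1)$-surgery on $R$ by Legendrian surgeries, so its invariant is nonzero. It suffices to show that the $\Spinc$ structures are different.

We have $H_1(M(n,r))=\Z/n\oplus\Z/p$, and the summands are generated by the cores $\kappa_1,\kappa_2$ of the two solid tori. The relative Euler classes of $X_\Psi$ and $X_\Phi$ vanish, because their values on the two Seifert surfaces are the rotation numbers. So if $e_1,e_2$ are the relative Euler numbers of the solid tori, the Chern class is dual to $e_1\kappa_1+e_2\kappa_2$. By (T5), $e_1=0$ in the first family and $e_1=\pm(n-2)$ in the second. As $n-2\not\equiv0\pmod n$, the families share no $\Spinc$ structure.

Two members of one family agree on $X$, so their $\Spinc$ structures differ by
\[
\tfrac12(e_1-e_1')\,\kappa_1+\tfrac12(e_2-e_2')\,\kappa_2 .
\]
The number $b$ in (T5) is $1$ or $n-1$ for the first torus, and $p-q$ or $q$ for the second. Hence the two coefficients are smaller than $n$ and $p$ in absolute value. The difference thus vanishes only if $e_1=e_1'$ and $e_2=e_2'$, and then the two members coincide.
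\end{proof}

\section{The upper bounds}

\subsection{Convex decompositions of $M(n,r)$}
Let $\Sigma$ be $\R^2/\Z^2$ with a small open disk around the origin removed. We call this disk the \emph{hole}; the boundary orientation runs clockwise around it. Let $\alpha$ be a vertical circle and $\beta$ a horizontal circle in $\Sigma$, with right-handed Dehn twists $\tau_\alpha$ and $\tau_\beta$. The exterior of $K_2$ in $M(n,\infty)$ is the bundle
\[
C=\Sigma\times[0,1]\big/(z,1)\sim(\phi(z),0),\qquad \phi=\tau_\alpha^{\,n-1}\tau_\beta\tau_\alpha ,
\]
see \cite{HMW} or \cite[Section~4.1]{MN}. Here $\lambda=\bd\Sigma$, and $\mu$ runs in the direction of $[0,1]$. We have $\phi(\beta)=\alpha$, and $\phi(\alpha)$ is a straight circle of slope $2-n$.

Write $C(s)$ for $C$ with a tight structure whose boundary is convex of slope $s=m/k$, where $m\ge1$ and $k$ are coprime integers. A \emph{fiber} of $C(s)$ is a convex surface isotopic to $\Sigma\times\{0\}$ and bounded by a ruling curve. We identify it with $\Sigma$ through the isotopy. Its dividing set $\Gamma$ contains $m$ arcs. Isotopies of $C$ are allowed to move points of $\bd C$, since they extend over any filling.

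The upper bounds follow from three lemmas.

\begin{lemma}\label{lem:thicken}
Suppose that $2k<m$ and that no fiber of $C(m/k)$ has a boundary-parallel dividing arc. Then $m=4k+1$.
\end{lemma}

\begin{lemma}\label{lem:infty}
Up to isotopy, there are at most two tight structures on $C(\infty)$ in which no fiber has a boundary-parallel dividing arc.
\end{lemma}

\begin{lemma}\label{lem:zero}
Let $d\ge2$. Suppose that $C(-1/d)$ extends to a tight structure on some Dehn filling of $C$, and that some fiber has a boundary-parallel dividing arc. Then $C(-1/d)$ is isotopic to the union of $C_\Psi$ and a thickened torus.
\end{lemma}

\begin{theorem}\label{thm:upper}
The manifold $M(n,r)$ has at most $\Psi(r)+2\Phi(r)$ tight contact structures if $r\in\mathcal R_+$, and at most $\Psi(r)$ if $r<0$.
\end{theorem}

\begin{proof}
Let $I=(2,4]\cup(5,\infty]$ if $r\in\mathcal R_+$, and let $I=(-\infty,0)$ if $r<0$. Fix a tight structure on $M(n,r)$. The standard neighborhood of a sufficiently stabilized Legendrian core of the $K_2$ surgery torus has slope slightly greater than $r$. So there are decompositions $M(n,r)=C(s)\cup N_r(s)$ with $s\in I$. Choose one with $s=m/k$ and $m$ as small as possible. Note that $2k<m$.

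Suppose $m\ge2$. By (T1), a boundary-parallel arc on a fiber would let us replace $s$ by $\infty$ if $s$ is a positive integer, and otherwise by its greatest finite Farey neighbor. The new slope lies in $I$ and has smaller $m$. So there is no such arc, and Lemma~\ref{lem:thicken} gives $s=4+1/k\in(4,5]$. This slope is not in $I$. Hence $m=1$.

If no fiber has a boundary-parallel arc, Lemma~\ref{lem:thicken} gives $s=\infty$, so $r\in\mathcal R_+$. By Lemma~\ref{lem:infty} and (T4), this accounts for at most $2\Phi(r)$ structures.

Otherwise (T1) gives a basic slice from slope $s$ to slope $0$. It contains a torus of slope $-1/d$ for some $d\ge2$. Join a ruling curve of this torus to a Legendrian divide of the slope $0$ torus by a convex annulus, and extend the annulus to a fiber of $C(-1/d)$. This fiber has a boundary-parallel arc. By Lemma~\ref{lem:zero}, the structure on $M(n,r)$ is isotopic to one of the form $C_\Psi\cup N_r(1)$. There are at most $\Psi(r)$ of these.
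\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:lower} and Theorem~\ref{thm:upper}. It remains to prove the three lemmas.

\subsection{Normalizing the dividing set}
Cutting $C(s)$ along a fiber gives a handlebody $H=\Sigma\times[0,1]$, whose boundary consists of a \emph{bottom}, a \emph{top} and a \emph{side}. We identify the top with the fiber by $\phi$. Then top and bottom both carry $\Gamma$, and a curve $c$ on the bottom is joined by $c\times[0,1]$ to $\phi(c)$ on the top. A bypass in $H$ along the bottom is attached to the fiber from above. A bypass along the top is attached from below, so when we look at the fiber from above, its closing sides are on the right.

Number the $2m$ intervals of $\bd\Sigma\smallsetminus\Gamma$ clockwise. Going up the side, the dividing curves advance by $2k$ intervals, and rounding each of the two edges adds half an interval. So on $\bd H$,
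\begin{equation}\label{eq:shift}
\text{interval $a$ of the bottom is joined to interval $a+\delta$ of the top,}\qquad\delta=2k+1.
\end{equation}

Call a component of $\Gamma$ \emph{peripheral} if it is parallel to $\bd\Sigma$ or to an arc in $\bd\Sigma$. We push the peripheral components close to the hole and straighten the others, so that each of the others has a slope in $\R^2$. Let $i(c)$ be the geometric intersection number of a closed curve $c$ with $\Gamma$. It is even. A component of slope $p/q$ contributes $|q|$ to $i(\alpha)$ and $|p|$ to $i(\beta)$.

A fiber is \emph{minimal} if the pair $(i(\alpha),i(\beta))$ is lexicographically as small as possible. If some fiber has a boundary-parallel arc, we minimize only among such fibers.

Let $A$ be the annulus obtained from $\Sigma$ by removing a thin vertical strip that contains the hole. Suppose that $i(\alpha)>0$ and that all finite slopes in $\Gamma$ lie in $[-1,1]$. Then $\Gamma\cap A$ consists of parallel spanning arcs, and a line of slope $2-n$ descends across them from left to right. We will use the following observation twice.

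\begin{enumerate}
\item[$(*)$] Let $\gamma$ be the attaching arc of a bypass from below, on a curve or arc that meets $A$ in a single segment of slope $2-n$. If a half $\sigma$ of $\gamma$ lies in $A$, then the bypass lowers $i(\alpha)$.
\end{enumerate}

Indeed, whichever way $\sigma$ is directed, the strands on its right lead to the vertical circle that passes just behind its initial point. This circle misses $\gamma$, so $\sigma$ faces it and Lemma~\ref{lem:cap} applies.

\begin{lemma}\label{lem:minimal}
For a minimal fiber, either $i(\alpha)=0$, or $\Gamma$ contains a vertical arc and all its nonperipheral, nonvertical components are arcs of slope $-1$, $0$ or $1$.
\end{lemma}

\begin{proof}
Suppose $i(\alpha)>0$. The bypasses used below miss the peripheral curves. The slopes in $\Gamma$ are pairwise equal or Farey neighbors, so the finite ones lie between two consecutive integers.

Suppose that one of the finite slopes is outside $[-1,1]$. Then the nonvertical components meet $\beta$ in more than $i(\alpha)\ge2$ points. The annulus $\beta\times[0,1]$ joins $\beta$ to $\alpha$, so it contains a bypass along $\beta$, which lowers $i(\beta)$. The attaching arc has only one point of $\Gamma$ in its interior. It therefore misses a straight vertical circle passing near one of the nonvertical crossings, and so $i(\alpha)$ does not increase. This contradicts minimality.

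So the finite slopes lie in $[-1,1]$. Since $2-n\le-3$, we get $i(\phi(\alpha))\ge2\,i(\alpha)$. The annulus $\alpha\times[0,1]$ then contains a bypass from below along $\phi(\alpha)$. If $\Gamma$ had no vertical arc, we could take all points of $\phi(\alpha)\cap\Gamma$ to lie in $A$. The circle $\phi(\alpha)$ leaves $A$ only once, so a half of the attaching arc would lie in $A$, and $(*)$ would contradict minimality. Hence $\Gamma$ has a vertical arc. Every nonperipheral component disjoint from that arc is vertical or is an arc of integer slope.
\end{proof}

\subsection{Thickening}

\begin{proof}[Proof of Lemma~\ref{lem:thicken}]
Take a minimal fiber. We will also show that $\Gamma$ consists of $m$ vertical arcs and one vertical circle. There are no peripheral components, since a peripheral circle would force the arcs to be boundary-parallel. By Lemma~\ref{lem:minimal}, $\Gamma$ contains $l\ge1$ vertical arcs, and the rest of $\Gamma$ consists of
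\begin{enumerate}
\item[(a)] $m-l=i(\alpha)\ge2$ arcs with slopes in $\{-1,0,1\}$, or
\item[(b)] vertical circles, possibly none, in which case $l=m$.
\end{enumerate}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1.25]
\foreach \x in {-.12,0,.12} \draw[thick] (\x,-1.9)--(\x,1.9);
\draw[thick] (-2,0)--(2,0);
\draw[thick] (-1.5,-1.5)--(1.5,1.5);
\draw[dashed] (-.23,-1.9)--(-.23,1.9);
\draw[dotted,thick] (-.63,1.9)--(.63,-1.9);
\filldraw[fill=white] (0,0) circle (1);
\node at (140:.76) {\small$0$};
\node at (64:.78) {\small$l$};
\node at (-38:.74) {\small$m$};
\node at (-.28,-.62) {\small$m{+}l$};
\node[left] at (-.23,-1.7) {$x$};
\end{tikzpicture}
\caption{A neighborhood of the hole in case (a). The solid lines are $\Gamma$, the dashed line is $x$, and the dotted line has slope $2-n$. The labels number the intervals of $\bd\Sigma\smallsetminus\Gamma$.}
\label{fig:hole}
\end{figure}

\emph{The disk.} Number the intervals as in Figure~\ref{fig:hole}. Let $x$ be the vertical arc just to the left of the vertical dividing arcs; it ends in the intervals $0$ and $m+l$. A straight arc of slope $2-n$ ends in the intervals $m$ and $2m$. The arc $\phi(x)=\tau_\alpha^{n-1}\tau_\beta(x)$ is this straight arc, extended by two spirals around the hole. Read outward from $\bd\Sigma$, the spirals run clockwise from $0$ to $m$ and from $m+l$ to $2m$.

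Isotope $D=x\times[0,1]$ so that $\bd D$ crosses the side of $H$ without meeting the dividing set, and make $D$ convex. By \eqref{eq:shift}, this advances both endpoints of the top arc by $\delta$ intervals. Call the new top arc $y$, and put $u=m-\delta\ge0$. All intersection points of $\bd D$ with the dividing set of $\bd H$ lie on $y$, in three consecutive groups:
\begin{itemize}
\item $u$ points on the first spiral, which is clockwise;
\item $\nu$ points on the straight part;
\item $|u-l|$ points on the second spiral, which is clockwise if $u\ge l$, and otherwise runs counterclockwise across $l-u$ different vertical arcs.
\end{itemize}
In case (a) we have $\nu\ge2$, because the straight part crosses an arc of slope $j$ in $j+n-3\ge1$ points. In case (b), $\nu$ is the number of vertical circles, and $\nu\equiv m\pmod2$.

The two spirals together contain at least $l$ points, with equality only if $u\le l$. So if there are just two points in all, we are in case (b) with $0\le\delta\le m\le2$. Then $k=0$ and $m=\nu=1$, as required. From now on assume that there are at least four points.

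\emph{Most bypasses are impossible.} A \emph{step} is a subarc of $\bd D$ between consecutive points. One step crosses the bottom of $H$, and the others lie in $y$. We claim that no bypass in $D$ has an attaching arc $\gamma\subset y$ containing a step $\sigma$ that stays within one group.

\begin{itemize}
\item Suppose $\sigma$ lies in a clockwise spiral. If $\sigma$ is directed toward $\bd\Sigma$, replace it by the other half of $\gamma$, which then lies in the same spiral. Now $\sigma$ runs clockwise, with the hole on its right. The third point of $\gamma$ is farther from $\bd\Sigma$ than $\sigma$ is, or else $\nu=0$ and it lies on a third strand at the end of the other spiral. So $\sigma$ faces $\bd\Sigma$.
\item Suppose $\sigma$ lies in a counterclockwise spiral. It crosses the strip between two vertical arcs, which reaches $\bd\Sigma$ in both directions. The third point of $\gamma$ is on neither of these arcs. So again $\sigma$ faces $\bd\Sigma$.
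\item Suppose $\sigma$ lies in the straight part. In case (a) the bypass lowers $i(\alpha)$, by $(*)$. In case (b) it merges three components, at least two of them circles, and $\gamma$ misses some vertical circle disjoint from $\Gamma$. So $i(\alpha)$ remains $0$ and $i(\beta)$ drops.
\end{itemize}
The first two cases create a boundary-parallel arc, by Lemma~\ref{lem:cap}, and the third contradicts minimality. This proves the claim.

Thus a bypass in $D$ either uses the bottom step, or else $\nu=1$ and it is centered on the straight part. By Lemma~\ref{lem:disk}, at most one outermost arc is of the first kind. Hence $\nu=1$, we are in case (b), and there are exactly two outermost arcs. Their centers are antipodal, so the sizes $u=m-\delta$ and $|\delta|$ of the two spiral groups differ by one. The bypass that uses the bottom step is centered on the longer spiral.

If $|\delta|=u+1$, then $\delta>0$ and $m=2\delta-1=4k+1$, as required.

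\emph{The last case.} Suppose $u=|\delta|+1$. One half $\sigma$ of this last attaching arc is the first step of the first spiral, and the other half is the bottom step. Slide the attaching arc along the dividing curves until it lies in the bottom of $H$. By \eqref{eq:shift}, $\sigma$ now runs counterclockwise along the interval $1$, and ends on the leftmost vertical arc at the top of the hole. The bypass is attached from above, so the closing side of $\sigma$ is the side toward the hole.

The other half turns away from the hole and follows $x$. It may return to a point between $\sigma$ and $\bd\Sigma$, so $\sigma$ itself need not face $\bd\Sigma$. However, take a copy of $\sigma$ slightly closer to the hole, and continue it to the left as far as the vertical dividing circle. This new attaching arc is disjoint from the old one, whose other half stays next to the dividing arc and to $\bd\Sigma$. By Lemma~\ref{lem:rotation} there is a bypass along the new arc, and its first half does face $\bd\Sigma$. This creates a boundary-parallel arc, a contradiction.
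\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infty}]
By the preceding proof, a minimal fiber has one vertical arc and one vertical circle. Up to an isotopy that rotates $\bd\Sigma$, there are two such dividing sets, differing in the signs of the regions. Fix one of them. Then $\bd H$ has three dividing curves: the circle on the top, the circle on the bottom, and a curve made from the arcs. Since $m=\delta=1$, the disk $D$ meets the first and the third curve once each and misses the second. So $D$ has a single dividing arc, and cutting along $D$ merges the first and third curves. What remains is a solid torus with two dividing curves, of which the bottom circle is a longitude. The tight structure is therefore determined.
\end{proof}

\subsection{Tight contact structures on $C(-1/d)$}\label{sec:zero}
In this subsection we assume the hypotheses of Lemma~\ref{lem:zero}, and consider only fibers whose one arc is boundary-parallel. On $\bd H$, the two copies of this arc and the two arcs on the side form a closed curve $v$. By tightness, $v$ is parallel to $\bd\Sigma$. If $\Gamma$ has $j$ peripheral circles, then $\bd H$ has $2j+1$ parallel separating dividing curves, with $v$ in the middle.

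\begin{lemma}\label{lem:peripheral}
Some fiber has only peripheral dividing curves.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minimal}, a minimal fiber has $i(\alpha)=0$. Its nonperipheral curves are thus vertical circles, and their number is even. Suppose it is positive, and let $x$ be a vertical arc that misses them. The disk $x\times[0,1]$ can be placed so that it meets each separating curve twice, each vertical circle on the top once, and no vertical circle on the bottom.

By Lemma~\ref{lem:disk}, this disk contains a bypass whose attaching arc avoids the bottom step. As the top has at least two vertical circles, the arc meets three different curves, and they merge into one. The arc also misses some vertical circle on the top that is disjoint from the dividing set. So the new curve is again vertical or separating. The number of vertical circles on the top stays even, and hence the number of separating curves stays odd. We can therefore repeat this in the smaller handlebody until the top has no vertical circles.

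The boundary of the final handlebody contains a convex punctured torus with Legendrian boundary, parallel to the top, whose dividing curves are all peripheral. Joining it to a ruling curve of $\bd C$ by a convex annulus gives the required fiber.
\end{proof}

\begin{lemma}\label{lem:four}
Among the fibers of Lemma~\ref{lem:peripheral}, choose one with the smallest number $j$ of dividing circles. Then $j\le1$. The contact structure on $C(-1/d)$ is determined up to isotopy by $j$ and the sign of the half-disk cut off by the dividing arc.
\end{lemma}

\begin{proof}
Put $w=2j+1$, and let $c_1,\dots,c_w$ be the dividing curves of $\bd H$, in order from the bottom to the top. Let $D=x\times[0,1]$ be a product disk on a vertical arc, meeting each $c_a$ twice. If $j=0$, then $D$ has one dividing arc and cuts $H$ into a solid torus with two longitudinal dividing curves. So the structure is determined. Assume $j\ge1$.

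\emph{No bypass in $H$ is attached along an arc that crosses $c_{a-1},c_a,c_{a+1}$ in succession.} If $c_a\ne v$, such an arc slides into the top or the bottom, and the bypass lowers $j$.

Suppose $c_a=v$. Take a Legendrian curve $\lambda'$ on the fiber, parallel to $\bd\Sigma$, that meets $\Gamma$ in just two points, both on the circle nearest to $\bd\Sigma$. The two copies of $\lambda'$ bound an annulus in $\bd H$. Its dividing set consists of $v$ and one boundary-parallel arc at each end. Slide the attaching arc into this annulus. The bypass turns the dividing set into two spanning arcs. Pushed into $H$, the new annulus closes up to a convex torus $T'$ in $C$. Each of its two dividing curves meets $\lambda'$ once, so its slope is $1/k'$ for some integer $k'$.

The curve $\lambda'$ cuts the fiber into an annulus and a punctured torus. The annulus has a boundary-parallel arc on $\bd\Sigma$, and the punctured torus has one on $\lambda'$. By (T1), there are convex tori of slope $0$ on both sides of $T'$. Every slope occurs between these two tori, including the meridian of the filling. By (T2) the filling is overtwisted, contrary to hypothesis.

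\emph{The dividing set on $D$.} Label the intersection points on $\bd D$ cyclically by $\Z/2w$, so that the points $a$ and $1-a$ lie on $c_a$. By what we just proved, an outermost arc can be centered only at one of the adjacent points $0,1$ or at one of the adjacent points $w,w+1$. By Lemma~\ref{lem:disk}, the dividing arcs are parallel, with centers either $\{1,w+1\}$ or $\{0,w\}$.

We may assume the first alternative. Indeed, a bypass centered at $0$ has a short half from $c_2$ to $c_1$, and its other half runs along $x$. The ends of $x$ alternate around $c_1$ with those of a horizontal arc $x'$. Lemma~\ref{lem:rotation} gives a bypass of the same shape along $x'$, and a second application gives one along $x$ centered at $1$. We then choose $D$ to contain that bypass.

\emph{The solid torus.} Cut $H$ along $D$ and round the edges. Each $c_a$ falls into two arcs, one with both ends on the first copy of $D$ and one with both ends on the second. The dividing arcs of $D$ are symmetric under $a\mapsto2-a$, and rounding shifts their ends by half a step, in opposite directions on the two copies. So one copy joins the points $a$ and $1-a$, and the other joins $a$ and $3-a$.

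The first pairing closes up the arcs of $c_1,\dots,c_w$ into $w$ longitudes. The second pairing, composed with $a\mapsto1-a$, is $a\mapsto a+2$. So it links the remaining arcs into a single curve, which by tightness is one more longitude.

Take a meridian disk that meets each of these $w+1$ longitudes once. None of its outermost arcs is centered on $c_2,\dots,c_{w-1}$. The three remaining points are consecutive, so by Lemma~\ref{lem:disk} the outermost arcs are centered exactly on $c_1$ and $c_w$, and these two points are antipodal. Hence $w=3$ and $j=1$. The dividing set on the meridian disk is now determined, and so is the contact structure.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
By Lemma~\ref{lem:four}, at most four structures satisfy the hypotheses. It suffices to find four that contain $C_\Psi$ and have different data in that lemma.

Stabilize the Legendrian knot $L$ of Section~\ref{sec:lower} twice, with signs $\epsilon'$ and $\epsilon$. This adds to $C_\Psi$ a basic slice of sign $\epsilon'$ between the slopes $0$ and $1$, and a basic slice of sign $\epsilon$ between $-1$ and $0$. Cut the second slice along a torus of slope $-1/d$. We obtain four structures on $C(-1/d)$ that contain $C_\Psi$. They lie in a tight lens space and contain a torus of slope $0$, so they satisfy the hypotheses.

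In each of them, a boundary-parallel arc on a fiber gives a basic slice between $-1/d$ and $0$. The adjacent layer between $-1$ and $-1/d$ is nontrivial, because $d\ge2$. By (T3), the sign of the half-disk must therefore be $\epsilon$. For fixed $\epsilon$, the two values of $\epsilon'$ give different relative Euler numbers on the fiber, and hence different values of $j$. So all four possibilities of Lemma~\ref{lem:four} are realized by structures containing $C_\Psi$.
\end{proof}

\end{document}
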